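\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Perm}{\mathbf{perm}}
\newcommand{\Det}{\mathbf{det}}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bpr}{\underline{\pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Product Ranks via Directional Derivatives]{Product Ranks of the Determinant and Permanent via Directional Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Ilten and Teitler that $\Det_3$ has product rank and tensor rank $5$, that $\Perm_3$ has product rank and tensor rank $4$, and that the border product rank of $\Perm_n$ exceeds $n$ for all $n\geq 3$. The lower bounds come from differentiating in a direction on which most of the linear factors vanish. A separate argument shows that the border product rank of $\Det_3$ is also $5$.
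\end{abstract}
\maketitle

\section*{Introduction}

Let $\Perm_n$ and $\Det_n$ be the permanent and determinant of an $n\times n$ matrix of variables $(x_{ij})$. By definition each is a sum of $n!$ products of linear forms, but for $n\geq 3$ fewer products suffice. Glynn's formula \cite{Glynn} gives
\begin{equation}\label{eq:glynn}
 \Perm_3=\frac14\sum_{\delta,\epsilon\in\{\pm1\}}\delta\epsilon\prod_{i=1}^3(x_{i1}+\delta x_{i2}+\epsilon x_{i3}),
\end{equation}
with four products. Indeed, a monomial survives the sum over signs only if it uses each of the last two columns an odd number of times, and hence uses every column once. For the determinant, Derksen \cite{Derksen} found an identity with five products:
\begin{equation}\label{eq:derksen}
\begin{split}
 2\,\Det_3={}&(x_{11}+x_{12})(x_{22}-x_{23})(x_{32}+x_{33})\\
 &+(x_{11}-x_{12})(x_{22}+x_{23})(x_{33}-x_{32})\\
 &+(x_{13}+x_{12})(x_{21}-x_{22})(x_{31}+x_{32})\\
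 &+(x_{13}-x_{12})(x_{21}+x_{22})(x_{32}-x_{31})\\
 &+2x_{12}(x_{23}-x_{21})(x_{31}+x_{33}).
\end{split}
\end{equation}
It is checked by comparing the coefficients of $x_{11}$, $x_{12}$, and $x_{13}$.

Ilten and Teitler \cite{IT} proved that neither expression can be shortened, and that for $n\geq3$ the form $\Perm_n$ is not even a limit of sums of $n$ products. They used the Fano schemes of the two hypersurfaces \cite{CI} and, for the determinant, a bound on Waring rank and a computer calculation. Ilten and S\"u\ss{} \cite{IS} replaced that calculation by a splitting theorem for linear spaces on the hypersurface $\sum_i\prod_j x_{ij}=0$. The statement about the permanent can also be deduced from the apolarity criterion for limits of direct sums \cite{BBKT}, combined with Shafiei's description of the apolar ideal of $\Perm_n$ \cite{Shafiei}.

More is known for tensor rank, where each factor is confined to one row of the matrix. Derksen and Makam \cite{DM} obtained the values for $\Det_3$ and $\Perm_3$ by linear algebra (see also \cite{KM}), and a recent preprint \cite{HJKKS} gives the value $2^{n-1}$ for $\Perm_n$. These lower bounds do not cover products of arbitrary linear forms.

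We reprove the theorems of Ilten and Teitler in Sections \ref{sec:pr}--\ref{sec:det}. Given a short sum of products, we differentiate in a direction on which most of the factors vanish, and count the linear forms that remain. For the permanent, one such direction gives a contradiction. For the determinant, a first direction shows that the factors of any three products are independent, and a second produces a relation among them. Beyond the product rule and linear algebra, we need only the completeness of projective space, to pass to limits. Section \ref{sec:border} is a supplement on which nothing else depends. It shows that $\Det_3$ is not a limit of sums of four products, a fact we have not seen in the literature.

The ingredients have precedents. Dimensions of spaces of derivatives were used for sums of products by Nisan and Wigderson \cite{NW}, and the rank of the Hessian of the determinant was exploited by Mignon and Ressayre \cite{MR}. Choosing a vector that kills many factors is the idea of the substitution method for tensor rank, which was extended to limits in \cite{BL} and \cite{LM}.

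\section{Product Rank}\label{sec:pr}

\subsection{Definitions}
Let $\KK$ be a field of characteristic zero, and let $F$ be a form of degree $d$ over $\KK$. The \emph{product rank} $\pr(F)$ is the smallest $r$ for which
\[
 F=\sum_{i=1}^r l_{i1}\dotsm l_{id}
\]
with linear forms $l_{ij}$. We allow zero factors, so that any such sum can be lengthened. The \emph{border product rank} $\bpr(F)$ is the smallest $r$ for which $F$ is in the Zariski closure of the set of these sums.

\subsection{Comparison with tensor rank}
If $F$ is linear in each row of $(x_{ij})$, its \emph{tensor rank} $\tr(F)$ is defined like $\pr(F)$, except that the $j$th factor of each product may involve only the $j$th row. Thus $\bpr(F)\leq\pr(F)\leq\tr(F)$. The identities \eqref{eq:glynn} and \eqref{eq:derksen} have this shape, so
\begin{equation}\label{eq:upper}
 \tr(\Perm_3)\leq4,\qquad \tr(\Det_3)\leq5.
\end{equation}
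Only lower bounds remain. Since enlarging the field cannot increase any of these ranks, we assume from now on that $\KK$ is algebraically closed.

\subsection{Directional derivatives}
Let $V$ be the space of $n\times n$ matrices over $\KK$, with standard basis $E_{ij}$. For $A=(a_{ij})\in V$ put
\[
 \partial_A=\sum_{i,j}a_{ij}\frac{\partial}{\partial x_{ij}},
\]
so that $\partial_A l=l(A)$ for a linear form $l$. For a form $G$, let $e(G)$ be the dimension of the span of its first partial derivatives, that is, the rank of the linear map $B\mapsto\partial_BG$. If $G$ is a polynomial in $m$ linear forms then $e(G)\leq m$, since this map vanishes on their common kernel. Setting some variables to zero cannot increase $e(G)$, since it commutes with differentiation in the other variables.

\begin{lem}\label{lem:minor}
Let $F$ be $\Perm_n$ or $\Det_n$, with $n\geq3$. Then $e(\partial_AF)\geq(n-1)^2$ for every nonzero $A\in V$.
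\end{lem}
\begin{proof}
After permuting rows and columns, we may assume $a_{11}\neq0$. Set the variables of the first row and first column to zero. This kills $\partial F/\partial x_{ij}$ for $(i,j)\neq(1,1)$, so it turns $\partial_AF$ into $a_{11}G$, where $G$ is the permanent or determinant of $(x_{ij})_{i,j\geq2}$. The $(n-1)^2$ derivatives $\partial G/\partial x_{ij}$ with $i,j\geq 2$ are nonzero. No two share a monomial, since a monomial determines the row $i$ and column $j$ that it omits. Hence $e(G)=(n-1)^2$.
\end{proof}

\section{The Permanent}\label{sec:perm}

\begin{thm}[Ilten--Teitler]\label{thm:perm}
For every $n\geq3$, $\bpr(\Perm_n)>n$. In particular,
\[
 \bpr(\Perm_3)=\pr(\Perm_3)=\tr(\Perm_3)=4.
\]
\end{thm}
\begin{proof}
Let $Z$ be the set of forms $F$ of degree $n$ on $V$ such that $e(\partial_AF)\leq n-1$ for some $A\neq0$. This inequality is the vanishing of the $n\times n$ minors of a matrix whose entries are bilinear in $F$ and $A$. It therefore defines a closed set of pairs $(F,[A])$ with $[A]\in\PP(V)$. As $\PP(V)$ is complete, $Z$ is closed.

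Now let $F=\sum_{i=1}^n l_{i1}\dotsm l_{in}$. The $n^2-1$ factors other than $l_{11}$ have a common zero $A\neq0$, and
\[
 \partial_AF=l_{11}(A)\,l_{12}\dotsm l_{1n}
\]
is a polynomial in $n-1$ linear forms. So $Z$ contains all sums of $n$ products, and hence their closure. But $\Perm_n\notin Z$ by Lemma \ref{lem:minor}, because $(n-1)^2>n-1$. The last assertion follows from \eqref{eq:upper}.
\end{proof}

\begin{rem}
The essential case is $n=3$. The derivatives of order $k$ span a space of dimension $\binom nk^2$ for $\Perm_n$, and at most $\binom nk$ for a product of $n$ linear forms. The method of \cite{NW} thus gives $\bpr(\Perm_n)\geq\binom{n}{\lfloor n/2\rfloor}$. This is stronger than Theorem \ref{thm:perm} when $n\geq4$, but gives only $3$ when $n=3$.
\end{rem}

\section{The Determinant}\label{sec:det}

\begin{thm}[Ilten--Teitler]\label{thm:det}
Both $\pr(\Det_3)$ and $\tr(\Det_3)$ are equal to $5$.
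\end{thm}

From here on $n=3$. The proof uses one more property of the quadrics $\partial_A\Det_3$.

\begin{prop}\label{prop:gap}
If $e(\partial_A\Det_3)\leq5$, then $\partial_A^2\Det_3=0$.
\end{prop}
\begin{proof}
For invertible $P$ and $Q$, the change of coordinates $X\mapsto PXQ$ multiplies $\Det_3$ by a nonzero constant. So we may replace $A$ by any matrix of the same rank. For $A=\diag(a,b,c)$ we have
\begin{equation}\label{eq:diag}
 \partial_A\Det_3=a(x_{22}x_{33}-x_{23}x_{32})+b(x_{11}x_{33}-x_{13}x_{31})+c(x_{11}x_{22}-x_{12}x_{21}).
\end{equation}
If $A$ has rank at least $2$, take $a=b=1$. Setting $x_{12}=x_{22}=0$ leaves the quadric $x_{11}x_{33}-x_{13}x_{31}-x_{23}x_{32}$, so $e(\partial_A\Det_3)\geq6$, contrary to the hypothesis. Hence we may take $b=c=0$. Then $\partial_A^2\Det_3=0$, since $\Det_3$ has degree one in $x_{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
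By \eqref{eq:upper}, it suffices to rule out an identity
\[
 \Det_3=p_1p_2p_3+q_1q_2q_3+r_1r_2r_3+s_1s_2s_3
\]
with linear forms $p_i,q_i,r_i,s_i$, possibly zero.

\emph{The nine factors of any three of these products are linearly independent.} Otherwise they have a common zero $A\neq0$. Then $\partial_A\Det_3$ is a polynomial in the three factors of the remaining product, whereas $e(\partial_A\Det_3)\geq4$ by Lemma \ref{lem:minor}.

We can therefore choose $A\in V$ with
\[
 p_1(A)=0,\qquad p_2(A)=p_3(A)=1,\qquad q_i(A)=r_i(A)=0\quad(i=1,2,3).
\]
Then
\[
 \partial_A\Det_3=p_1(p_2+p_3)+\partial_A(s_1s_2s_3)
\]
is a polynomial in the five linear forms $p_1$, $p_2+p_3$, $s_1$, $s_2$, $s_3$. By Proposition \ref{prop:gap},
\[
 0=\partial_A^2\Det_3=2p_1+\partial_A^2(s_1s_2s_3).
\]
The last term is a linear combination of $s_1,s_2,s_3$. So $p_1,s_1,s_2,s_3$ are linearly dependent, a contradiction.
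\end{proof}

\section{Border Product Rank of the Determinant}\label{sec:border}

The theorems of Ilten and Teitler are now proved. Independence of the factors can be lost in a limit, so the following strengthening needs a different argument. We keep track of differential operators that annihilate a sum of products, in the spirit of border apolarity \cite{BB}. The linear system in condition (b) below is the one underlying Strassen's equations \cite{Strassen}.

\begin{thm}
The border product rank of $\Det_3$ is $5$.
\end{thm}
\begin{proof}
Let $Y$ be the set of cubic forms $F$ on $V$ for which there are $3$-dimensional subspaces $U,W\subset V$ such that
\begin{itemize}
\item[(a)] $\partial_A\partial_BF=0$ for all $A\in U$ and $B\in W$;
\item[(b)] the linear maps $\phi:U\to V$ satisfying $\partial_A\partial_{\phi(B)}F=\partial_B\partial_{\phi(A)}F$ for all $A,B\in U$ form a space of dimension at least $10$.
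\end{itemize}
Both conditions are closed in $(F,U,W)$: on a chart of the Grassmannian, (b) is an upper bound on the rank of a matrix with polynomial entries. Grassmannians are complete, so $Y$ is closed.

For a general sum of four products, let $U$ be the common kernel of the six factors in the first two products, and $W$ that of the other six. These spaces are $3$-dimensional, meet only in $0$, and satisfy (a). The maps $U\to W$ and the inclusion $U\to V$ span a $10$-dimensional space of solutions in (b). Hence $Y$ contains every cubic of border product rank at most $4$. By \eqref{eq:upper}, it remains to show that $\Det_3\notin Y$. Suppose that $U,W$ satisfy (a) for $F=\Det_3$; we show that (b) fails.

Assume first that $U$ contains a matrix of rank at least $2$, which we may take to be $A=\diag(1,1,c)$. By (a), $W$ lies in the kernel of the quadratic form $\partial_A\Det_3$. By \eqref{eq:diag}, this form is nondegenerate if $c\neq0$. So $c=0$, and computing the kernel gives $W=\langle E_{12},E_{21},E_{11}-E_{22}\rangle$. The same computation for $\diag(1,-1,0)\in W$ gives $U=\langle E_{12},E_{21},E_{11}+E_{22}\rangle$. This contradicts (a), as $\partial_{E_{12}}\partial_{E_{21}}\Det_3=-x_{33}$.

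Thus all matrices in $U$ have rank at most $1$. Fix a nonzero $A\in U$. Every nonzero $B\in U$ has the same column space or the same row space as $A$, since otherwise $A+B$ has rank $2$. As $U$ is not a union of two proper subspaces, one of these alternatives holds for all $B$. Up to transposition and $X\mapsto PXQ$, we therefore have $U=\langle E_{11},E_{12},E_{13}\rangle$, which we identify with $\KK^3$.

Let $\phi$ be a solution in (b), and let $\phi_i(v)$ and $X_i$ denote the $i$th rows of $\phi(v)$ and $(x_{ij})$. Then
\[
 \partial_u\partial_{\phi(v)}\Det_3=\det(u,\phi_2(v),X_3)+\det(u,X_2,\phi_3(v))
\]
is symmetric in $u,v\in\KK^3$. So $\psi=\phi_2$ and $\psi=\phi_3$ both satisfy
\[
 \psi(u)\wedge v+u\wedge\psi(v)=0.
\]
Taking $u,v$ to be distinct standard basis vectors shows that $\psi$ is diagonal and that any two of its three diagonal entries sum to zero. Hence $\phi_2=\phi_3=0$. The solutions in (b) thus form a space of dimension at most $9$.
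\end{proof}

\end{document}
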